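\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

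\title[Frobenius dynamics and test exponents]
{Frobenius dynamics on curves and the true size of test exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Frobenius pull-back of vector bundles on curves can
simulate every invertible polynomial dynamical system, in such a way
that semistability is lost exactly when the orbit meets a prescribed
hypersurface. It follows that in every characteristic there is a
two-dimensional normal standard-graded complete intersection $R$ over a
finite field whose optimal Frobenius test exponent and optimal test
ideal exponent for ideals with $n$ generators are both
$2^{\Theta(n^2)}$. No ring of this kind has faster growth. Membership in
tight closure and in Frobenius closure in this one ring is
$\PSPACE$-complete, and so is strong semistability on $\Proj R$. Over
$\overline{\FF}_p$ no bound in terms of $n$ exists.
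\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a noetherian domain of characteristic $p>0$ and let $I$ be an
ideal. An element $f$ lies in the Frobenius closure $I^F$ if
$f^q\in I^{[q]}$ for some $q=p^e$. It lies in the tight closure $I^*$ if
there is $z\neq0$ with $zf^q\in I^{[q]}$ for all large $q$. To compute
either closure one would like to know how many values of $e$ have to be
tried. This is the problem of test exponents, raised by Hochster and
Huneke \cite{HH00} and by Katzman and Sharp \cite{KS}. Most later work
concerns parameter ideals; see \cite{HKSY} and the survey \cite{MM}.

For other ideals the basic results are due to Brenner \cite{Br}. Suppose
that $R$ is a normal standard-graded domain of dimension two, and
consider the homogeneous $R_+$-primary ideals with at most $n$
generators. Let $b^F(n)$ be the least $b$ such that, for all these
ideals, $f\in I^F$ implies $f^{p^b}\in I^{[p^b]}$. Let $b^*(n)$ be the
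least $b$ such that $f\in I^*$ follows once $zf^{p^e}\in I^{[p^e]}$ for
all $e\leq b$ and all $z$ in the test ideal $\tau$. Brenner proved that
$b^F(n)\leq n-1$ for cones over elliptic curves, and his examples show
that $b^F(n)$ can grow at least logarithmically. In higher genus he
proved that $b^F(n)$, and for Gorenstein rings also $b^*(n)$, is finite
if the ground field is finite and $p$ is large compared with $n$.

The bounds in higher genus come from counting semistable bundles, an
argument that goes back to Lange and Stuhler \cite{LS}. They are too
large to be used, as is pointed out in \cite[Remark 4.3]{Br}. Two
questions remain. Is there a much better bound, or some other efficient
way to compute these closures? And is the finite field needed? Both are
questions about the sequence of Frobenius pull-backs $\Phi^{e*}\shS$ of a
bundle $\shS$ on the curve $C=\Proj R$. This sequence has been described
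in special cases, for instance in genus two \cite{LP} and for Monsky's
quartics in characteristic two \cite{Mo}. The latter gave the
counterexample to the localization of tight closure \cite{BM}. There are
algorithms for semistability itself \cite{KK}, but strong semistability
involves the whole sequence.

Our main result is that this sequence is as complicated as algebraic
dynamics in general. Take an invertible polynomial map $\alpha$ and a
polynomial $h$. The variables may be $r\times r$ matrices. In Theorem
\ref{universal} we construct a curve $C$ over a finite field, an integer
$e_0$, and bundles $\shS(Z)$ of rank $3r$ on $C$, one for each value $Z$
of the variables. The bundle $\shS(Z)$ is semistable if and only if
$h(Z)$ is invertible, and in that case
$$\Phi^{e_0*}\shS(Z)\cong\shS\big(\alpha(Z)^{[p^{e_0}]}\big).$$
The curve does not depend on $r$ or on $Z$. Theorem \ref{ideals} turns
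these bundles into ideals.

Applying this to a Turing machine, we answer the first question in
Theorem \ref{main}. For every prime $p$ there is a ring $R$ as above,
over a finite field of characteristic $p$, with
$$2^{c_1n^2}\leq b^F(n),\ b^*(n)\leq 2^{c_2n^2}\qquad(n\gg0)$$
for positive constants $c_1,c_2$. The upper bound holds for every such
ring (Theorem \ref{upper}). So counting bundles gives the right order of
magnitude. Moreover, in this fixed ring the problems ``$f\in I^*$?'' and
``$f\in I^F$?'' are $\PSPACE$-complete, and so is strong semistability on
$\Proj R$. Thus no method decides them in polynomial time, unless
$\mathrm P=\PSPACE$.

The second question is answered in Corollary \ref{infinite}: over
$\overline{\FF}_p$ both $b^F(n)$ and $b^*(n)$ can be infinite. Over
rational function fields we show that an algorithm for tight closure in
graded dimension two would solve the Skolem problem for invertible
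integer matrices (Corollary \ref{skolem}). We do not determine whether
such an algorithm exists.

The bundles $\shS(Z)$ are defined by subspaces of a fixed vector space,
placed at finitely many points and given weights. Frobenius multiplies
the weights by $p$. Whenever a weight passes a threshold, an elementary
transformation reduces it again and moves the other subspaces. The
digits of the weights therefore act as a program. That such digits
govern Frobenius powers is familiar from the $p$-fractals of Monsky and
Teixeira \cite{MT}, and the motion of the subspaces resembles the
Yang--Baxter maps of \cite{Ve}. For the programming we borrow the
commutator trick of Ben-Or and Cleve \cite{BC}, Bennett's method of
erasing intermediate results \cite{Be}, and the reversible simulation of
Lange, McKenzie and Tapp \cite{LMT}.

\section{Upper bounds over a finite field}

In this section $R$ is a normal standard-graded domain of dimension two
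over a finite field $\FF$, and $C=\Proj R$ has genus $g$. We put
$\gamma=\max(2g-2,0)$ and $\deg C=\deg\O_C(1)$, and $\Phi$ denotes the
absolute Frobenius. Let $I=(f_1,\ldots,f_n)$ be homogeneous and
$R_+$-primary. A form $f$ of degree $m$ gives a class
$\delta(f)\in H^1(C,\Syz(f_1,\ldots,f_n)(m))$. For a form $z$ and $q=p^e$
we have $zf^q\in I^{[q]}$ if and only if $z\,\Phi^{e*}\delta(f)=0$. It is
enough to consider homogeneous $f$ and $z$.

We refine the argument of \cite{Br}. Since we will fix $p$ and let $n$
grow, we need estimates which do not involve the rank. The first one is
known; compare \cite{Su}.

\begin{lemma}\label{slopes}
Every bundle $\shE$ on $C$ satisfies
$$\mu_{\min}(\Phi^*\shE)-\gamma\geq p\,(\mu_{\min}(\shE)-\gamma),\qquad
\mu_{\max}(\Phi^*\shE)+\gamma\leq p\,(\mu_{\max}(\shE)+\gamma).$$
\end{lemma}
\proof
Let $\shB$ be the semistable quotient of $\Phi^*\shE$ of least slope, and
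let $\shE'\neq0$ be the image of the adjoint map $\shE\to\Phi_*\shB$. The
bundle $\Phi^*\Phi_*\shB$ has a filtration with quotients
$\shB\otimes\omega_C^i$, $0\leq i<p$; see \cite{Su}. It contains
$\Phi^*\shE'$, so
$p\mu_{\min}(\shE)\leq p\mu(\shE')\leq\mu(\shB)+(p-1)\gamma$. The second
inequality is dual to the first.
\qed

\begin{lemma}\label{negative}
Suppose that $\mu_{\max}(\shQ)<-\gamma-1$ and $0\neq c\in H^1(C,\shQ)$.
Then $z\,\Phi^{e*}c\neq0$ for every form $z\neq0$ with
$p^e>2\deg z\deg C$.
\end{lemma}
\proof
By Lemma \ref{slopes} we have $\mu_{\max}(\Phi^{e*}\shQ)<-\gamma-p^e$.
The cokernel of $\O_C\to\Phi_*\O_C$ embeds in $\Phi_*\omega_C$, and
$H^0(\Phi^{e*}\shQ\otimes\omega_C)=0$. Hence $\Phi^{e*}c\neq0$ for all $e$.

Let $0\to\shQ\to\shQ'\to\O_C\to0$ be the extension given by $c$. If
$z\,\Phi^{e*}c=0$, then $z$ lifts to $\Phi^{e*}\shQ'$. The lift spans a
line subbundle $\shL$ which maps injectively to $\O_C$. Its degree is
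$-\delta$ with $0\leq\delta\leq\deg z\deg C$, and $\delta>0$ because the
extension does not split. The quotient $\Phi^{e*}\shQ'/\shL$ contains
$\Phi^{e*}\shQ$ with colength $\delta$, so its slopes are less than
$\delta-\gamma-p^e$. Since $p^e>2\delta$, there is no non-zero map
$\shL\to(\Phi^{e*}\shQ'/\shL)\otimes\omega_C$. So $\shL$ is preserved by
the canonical connection, and by Cartier descent it comes from a line
subbundle of $\Phi^{(e-1)*}\shQ'$ of degree $-\delta/p$. The inequality
$p^{e-1}>2\delta/p$ allows us to repeat this. After $e$ steps we find
that $p^e$ divides $\delta$, which is impossible.
\qed

\begin{theorem}\label{upper}
There is a constant $c_2$, depending only on $R$, such that $b^F(n)$ and
$b^*(n)$ are at most $2^{c_2n^2}$.
\end{theorem}
\proof
We define the truncation of a pair $(\shE,c)$ with $c\in H^1(C,\shE)$.
Let $\shE_+\subseteq\shE_0\subseteq\shE$ be the parts of the
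Harder--Narasimhan filtration with slopes $>\gamma+1$ and
$\geq-\gamma-1$. If $c$ has non-zero image in $H^1(\shE/\shE_0)$, we
\emph{reject} the pair. Otherwise $c$ comes from a unique class in
$H^1(\shE_0)$. Let $c^\circ$ be the image of this class in the cohomology
of $\shE^\circ=\shE_0/\shE_+$. By Lemma \ref{slopes},
$H^1((\Phi^{e*}\shE_+)(k))=0$ for $k\geq0$, and
$H^0(\Phi^{e*}(\shE/\shE_0)(k))=0$ for $p^e\geq k\deg C$. Therefore
\begin{equation}\label{trunc}
z\,\Phi^{e*}c^\circ=0\ \Longrightarrow\ z\,\Phi^{e*}c=0,
\end{equation}
and the converse holds if $p^e\geq\deg z\deg C$.

Let $(\shS_0,c_0)$ be the truncation of $(\Syz(f_1,\ldots,f_n)(m),
\delta(f))$, and let $(\shS_{i+1},c_{i+1})$ be the truncation of
$(\Phi^*\shS_i,\Phi^*c_i)$, as long as no pair is rejected. The bundles
$\shS_i$ have rank less than $n$ and slopes in $[-\gamma-1,\gamma+1]$.

We count such pairs. Fix a graded Noether normalization $A\subseteq R$.
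The module $\bigoplus_kH^0(\shS_i(k))$ is free over $A$ of rank $O(n)$.
Its generators lie in a bounded range of degrees, because the slopes are
bounded. The action of $R$ is thus given by a fixed number of matrices of
size $O(n)$ with entries of bounded degree. Also $h^1(\shS_i)=O(n)$. So
there are at most $B=2^{O(n^2)}$ pairs up to isomorphism. Either a pair
is rejected at a step $i\leq B$, or no pair is ever rejected and all
pairs of the sequence occur among those with $i\leq B$.

In the first case Lemma \ref{negative} and the converse of
\eqref{trunc} give $z\,\Phi^{e*}\delta(f)\neq0$ whenever $z\neq0$,
$e\geq B$ and $p^{e-B}>2\deg z\deg C$. Hence $f\notin I^*$, and a fixed
homogeneous test element detects this at an exponent $B+O(1)$. Such an
element exists because $R$ has an isolated singularity \cite{HH94}.

In the second case every form $z$ with $\deg z\deg C>2\gamma+1$ kills all
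$c_i$. By \eqref{trunc} it kills all $\Phi^{i*}\delta(f)$, so $f\in I^*$.
Moreover $\Phi^{i*}\delta(f)=0$ if and only if $c_i=0$. If this happens
at all, it happens for some $i\leq B$.
\qed

\medskip
In statements about complexity the ring $R$ is fixed. A form is given by
its full list of coefficients, and a bundle is given as the kernel of a
matrix of forms.

\begin{corollary}\label{inpspace}
The problems $f\in I^*$ and $f\in I^F$, for homogeneous $R_+$-primary
ideals $I$, and the problem of strong semistability of a bundle on $C$
lie in $\PSPACE$.
\end{corollary}
\proof
We carry out the first $B$ steps of the preceding proof, keeping only the
current pair and a counter. Bundles are stored as free $A$-modules with
matrices for the action of $R$. Each bundle which occurs has rank and
slopes bounded by a polynomial in the input length, so this description
has polynomial size. Kernels, quotients, Frobenius pull-backs, degrees
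and the maps on $H^1$ are found by linear algebra in degrees of
polynomial size. A term of the Harder--Narasimhan filtration of $\shE$ is
the largest subsheaf which maximizes $\deg-\,t\rk$ for a suitable $t$. It
is generated by sections of $\shE(k)$ for some $k$ of polynomial size.
Hence it can be found in polynomial space by running through the
subspaces of $H^0(\shE(k))$.

For strong semistability, replace the bundle repeatedly by its Frobenius
pull-back, twisted so that the slope lies in $[0,\deg C)$. As long as the
bundles are semistable, the count above applies to them.
\qed

\section{Programs acting on subspaces}

From now on a prime $p$ is fixed, and $\FF_0=\FF_{p^2}$. If $q$ is a
power of $p$, the superscript $[q]$ on a matrix or on a subspace of $K^s$
means that all coordinates are raised to the power $q$.

\begin{definition}
A \emph{system} consists of polynomials
$\alpha=(\alpha_1,\ldots,\alpha_l)$, $\beta=(\beta_1,\ldots,\beta_l)$ and
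$h$ over $\FF_p$ in $l$ non-commuting variables. Let $K$ be a field of
characteristic $p$. For $Z\in\Mat_r(K)^l$ put $Z_0=Z$ and
$Z_{j+1}=\alpha(Z_j)$. We call $Z$ \emph{admissible} if
$\beta(Z_{j+1})=Z_j$ for all $j\geq0$. The \emph{stopping time} $j(Z)$ is
the least $j$ for which the matrix $h(Z_j)$ is singular, or $\infty$ if
there is none.
\end{definition}

We first express the map $\alpha$ by very simple operations. Let
$K\supseteq\FF_0$, $W=K^r$ and $V=\FF_0^3\otimes W=W\oplus W\oplus W$. A
\emph{register} holds a subspace of $V$ of dimension $r$. An
\emph{instruction} consists of the following data.
\begin{itemize}
\item A \emph{control}. This is a register, or a fixed subspace
$L\otimes W$ with $L\subset\FF_0^3$ a line.
\item A \emph{base}. This is a fixed subspace $L'\otimes W$ with
$L'\subset\FF_0^3$ a plane.
\item Possibly a \emph{target}, which is a register other than the
control, together with a \emph{multiplier} $\lambda\in\FF_0^\times$.
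\end{itemize}
Let $U$ be the current value of the control and $U'$ the base. The
instruction is \emph{executable} if $V=U\oplus U'$. It then replaces the
content of the target by its image under the map which is $\lambda$ on
$U$ and $1$ on $U'$. An instruction without a target changes nothing.

We store a matrix $z\in\Mat_r(K)$ as the graph
$\Gamma(z)=\{(zw,w,0):w\in W\}$. Every graph is complementary to
$W\oplus0\oplus W$.

\begin{lemma}\label{gate}
Let $\theta$ be a non-commutative polynomial in the variables $z_k$,
$k\neq i$. There is a sequence of instructions, independent of $r$ and
$K$, with the following property. If each register $k$ holds a graph
$\Gamma(z_k)$, then the sequence is executable, and its only effect is to
replace $z_i$ by $z_i+\theta(z)$. Each of the instructions has either a
fixed control complementary to its base, or a register as control and the
base $W\oplus0\oplus W$.
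\end{lemma}
\proof
Use only instructions of these two kinds, with target $i$. Their
composites apply to register $i$ the elements of a group $G$ of
$3\times3$ matrices over the free algebra
$\FF_0\langle z_k:k\neq i\rangle$.

The first kind gives all diagonalizable pseudo-reflections of $\FF_0^3$.
These generate a non-central normal subgroup of $\GL_3(\FF_0)$ with
surjective determinant, so $G\supseteq\GL_3(\FF_0)$. Write $e_{st}(x)$ for
the elementary matrices and put $\Delta=\operatorname{diag}(1,\lambda,1)$
with $\lambda\neq0,1$. The second kind gives
$$e_{12}(z_k)\,\Delta\,e_{12}(-z_k)=e_{12}\big((1-\lambda^{-1})z_k\big)\Delta.$$
Conjugating by monomial matrices, we see that $G$ contains
$e_{st}(cz_k)$ for all $s\neq t$ and $c\in\FF_0$. The commutator of
$e_{13}(x)$ and $e_{32}(y)$ is $e_{12}(xy)$. By induction on the degree,
$G$ contains $e_{12}(\theta)$. Finally
$e_{12}(\theta)\Gamma(z_i)=\Gamma(z_i+\theta)$.
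\qed

\medskip
Now fix a system. We use $2l+1$ registers, holding the graphs of matrices
$z_0,z_1,\ldots,z_l,z_1',\ldots,z_l'$. The \emph{state of $Z$} is given by
$z_0=h(Z)$, $z=(z_1,\ldots,z_l)=Z$ and $z'=0$. The \emph{program} of the
system begins with four instructions which have no target:
$$\begin{array}{c|c|c}
\text{instruction}&\text{control}&\text{base}\\ \hline
1&\text{register }0&0\oplus W\oplus W\\
2&W\oplus0\oplus0&0\oplus W\oplus W\\
3,\ 4&0\oplus W\oplus0&W\oplus0\oplus W
\end{array}$$
Instruction $1$ is the test; the other three will be used in section
\ref{secideals}. The program continues with the instructions which Lemma
\ref{gate} provides for the following assignments, in this order:
\begin{gather*}
z_0:=z_0-h(z),\qquad z':=z'+\alpha(z),\qquad z:=z-\beta(z'),\\
z:=z+z',\qquad z':=z'-z,\qquad z_0:=z_0+h(z).
\end{gather*}
Let $N$ be the total number of instructions. The next statement follows
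at once from the construction.

\begin{lemma}\label{program}
In the state of $Z$, control and base are complementary for each of the
instructions $2,\ldots,N$. For instruction $1$ they are complementary if
and only if $h(Z)$ is invertible. If $h(Z)$ is invertible and
$\beta(\alpha(Z))=Z$, then the program is executable and transforms the
state of $Z$ into the state of $\alpha(Z)$.
\end{lemma}

\section{Realizing a program by Frobenius pull-back}

Put $M=p^2-1$. For each instruction $i$ take two sets $A_i$ and $B_i$ with
$M$ elements each, all of them disjoint. We call $A_i\cup B_i$ the $i$-th
\emph{block}. The points of $A_i$ will carry the control of instruction
$i$, and the points of $B_i$ its base. For $v$ outside the $i$-th block we
define $\lambda_i(v)\in\FF_0^\times$ as follows. If $v\in A_k$ and the
control of instruction $k$ is the target of instruction $i$, then
$\lambda_i(v)$ is the multiplier of instruction $i$. In all other cases
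$\lambda_i(v)=1$.

\begin{lemma}\label{points}
There are a finite field $\FF\supseteq\FF_0$, an integer $m\geq1$ and
distinct elements $x_u\in\FF$, one for each index $u$ in each block, such
that the forms
$$P_i=\prod_{u\in A_i}(X-x_uY),\qquad P_i'=\prod_{u\in B_i}(X-x_uY)$$
satisfy $(P_i/P_i')^m(x_v,1)=\lambda_i(v)$ for all $v$ outside the $i$-th
block.
\end{lemma}
\proof
Let $\epsilon(u)$ be $1$ on the sets $A_i$ and $-1$ on the sets $B_i$. For
two blocks $i<k$, choose a matrix $(t_{uv})$ over $\FF_0^\times$, with
rows indexed by block $i$ and columns by block $k$, such that
$$\prod_ut_{uv}=\lambda_i(v)^{\epsilon(v)},\qquad
\prod_vt_{uv}=\lambda_k(u)^{\epsilon(u)}.$$
Such a matrix exists if the product of the prescribed column products
equals that of the prescribed row products. Both are $1$, since
$\lambda_i$ is constant on $A_k$ and on $B_k$, and similarly for
$\lambda_k$. Put $\chi_{uv}=\chi_{vu}=t_{uv}^{\epsilon(u)\epsilon(v)}$.
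Put $\chi_{uv}=1$ for $u\neq v$ in the same block.

Let $\FF$ be an extension of $\FF_0$ of large even degree and let
$m=(|\FF|-1)/M$. Then $x\mapsto x^m$ maps $\FF^\times$ onto $\FF_0^\times$
and sends $-1$ to $1$. We choose the $x_v$ one after another, so that
$(x_v-x_u)^m=\chi_{uv}$ for all earlier $u$. By Weil's bound for character
sums \cite[Theorem 5.41]{LN}, a set of $s$ such conditions has
$|\FF|/M^s+O(s\sqrt{|\FF|})$ solutions. So the choice is possible. For $v$
outside block $i$ we obtain
$(P_i/P_i')^m(x_v,1)=\prod_u\chi_{uv}^{\epsilon(u)}=\lambda_i(v)$, where
$u$ runs through block $i$.
\qed

\medskip
Choose a power $Q=p^s$ of $p^2$ with $Q>m$, put $d=Q^N-1$, and define
$$R=\FF[X,Y][\,y_u\,]\big/\big(y_u^d-(X-x_uY)\big),$$
with one variable $y_u$ of degree $1$ and one relation for each index $u$.
Since $X$ and $Y$ are linear combinations of the $y_u^d$, this is a
standard-graded complete intersection of dimension two. The curve
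$C=\Proj R$ is a generalized Fermat curve. The map $\pi=(X:Y)\colon
C\to\PP^1$ is a Kummer cover whose degree is prime to $p$, and $C$ is
smooth. So $R$ is a geometrically normal domain. The divisors
$D_u=\{y_u=0\}$ are disjoint, and $\pi^*(x_u)=dD_u$. We write
$\omega_C=\O_C(a)$. For a field $K\supseteq\FF$ we keep the letters $R$
and $C$ for the base changes to $K$.

Given a $K$-vector space $V$, subspaces $V_u$ and integers $w_u\geq0$, put
$$\shE(V_\bullet,w)=\ker\Big(V\otimes\O_C\longrightarrow
\bigoplus_u(V/V_u)\otimes\O_{w_uD_u}\Big).$$
Near $D_u$ this is the bundle $V_u\otimes\O_C+y_u^{w_u}V\otimes\O_C$.
Consequently
\begin{equation}\label{pullback}
\Phi^{e*}\shE(V_\bullet,w)=\shE(V_\bullet^{[q]},qw),\qquad q=p^e.
\end{equation}

\begin{lemma}\label{step}
Let $V=U\oplus U'$. Suppose that $V_u=U$ for $u\in A_i$ and $V_u=U'$ for
$u\in B_i$, that $w_u\geq md$ on block $i$, and that $w_u\leq d$ elsewhere.
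On block $i$ put $V_u'=V_u$ and $w_u'=w_u-md$. Elsewhere put $w_u'=w_u$, and
let $V_u'$ be the image of $V_u$ under the map which is $\lambda_i(u)$ on
$U$ and $1$ on $U'$. Then the map $\sigma$ which is $(P_i')^m$ on $U$ and
$P_i^m$ on $U'$ is an isomorphism
$$\sigma\colon\shE(V_\bullet',w')(-mMd)\longrightarrow\shE(V_\bullet,w).$$
\end{lemma}
\proof
This is a local question, and it is clear away from the $D_u$. Near $D_u$
with $u\in A_i$, the form $P_i'$ is a unit and $P_i^m$ is a unit times
$y_u^{md}$. So $\sigma$ maps $U\O_C\oplus y_u^{w_u'}U'\O_C$ onto
$U\O_C\oplus y_u^{w_u}U'\O_C$. The case $u\in B_i$ is symmetric.

Near any other $D_u$, the map $\sigma^{-1}$ is a unit times the map which
is $(P_i/P_i')^m$ on $U$ and $1$ on $U'$. The function $(P_i/P_i')^m$
comes from $\PP^1$, so it is congruent to $\lambda_i(u)$ modulo $y_u^d$.
As $w_u\leq d$, only this residue matters, and $\sigma^{-1}$ maps
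$V_u\O_C+y_u^{w_u}V\O_C$ onto $V_u'\O_C+y_u^{w_u}V\O_C$.
\qed

\medskip
From now on $w$ denotes the weight which takes the value
$$w_i=mQ^{N-i}$$
on block $i$. Since $m<Q$, we have
\begin{equation}\label{weights}
w_1+\cdots+w_N\leq d,\qquad w_1>w_2+\cdots+w_N.
\end{equation}
Put $m_0=M(w_1+\cdots+w_N)$ and $e_0=sN$. For $Z\in\Mat_r(K)^l$ let
$V=W^3$ as in the previous section. For $u\in A_i$ let $V_u$ be the value
of the control of instruction $i$ in the state of $Z$. For $u\in B_i$ let
$V_u$ be the base of instruction $i$. Define
$$\shS(Z)=\shE(V_\bullet,w)(m_0).$$
The codimensions of the $V_u$ in one block add up to $3rM$. Hence
$\shS(Z)$ has rank $3r$ and degree $0$.

\begin{theorem}\label{universal}
Let a system $(\alpha,\beta,h)$ be given, and let $\FF$, $C$ and $e_0$ be
as above. For every field $K\supseteq\FF$, every $r$ and every
$Z\in\Mat_r(K)^l$ the following hold.
\begin{enumerate}
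\item The bundle $\shS(Z)$ is semistable if and only if $h(Z)$ is
invertible.
\item If $h(Z)$ is invertible and $\beta(\alpha(Z))=Z$, then
$\Phi^{e_0*}\shS(Z)\cong\shS(\alpha(Z)^{[p^{e_0}]})$.
\item If $Z$ is admissible, then $\Phi^{e_0j*}\shS(Z)$ is semistable if
and only if $j<j(Z)$. In particular $\shS(Z)$ is strongly semistable if
and only if $j(Z)=\infty$.
\end{enumerate}
\end{theorem}
\proof
(i) We may assume that $K$ is algebraically closed. Write
$\shE=\shE(V_\bullet,w)$ and measure degrees in units of $\deg C$, so that
$\mu(\shE)=-m_0$.

If $h(Z)$ is singular, the control and the base of instruction $1$ share a
vector $v\neq0$. Then $\shE$ contains the line bundle
$v\otimes\O_C(-\sum w_uD_u)$, where $u$ runs through the blocks
$2,\ldots,N$. Its degree is $-2M(w_2+\cdots+w_N)$, which exceeds $-m_0$ by
\eqref{weights}.

Suppose that $h(Z)$ is invertible. The subsheaf
$\shE\subseteq V\otimes\O_C$ is stable under the Galois group of $\pi$,
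and so is its maximal destabilizing subsheaf. By Galois descent at the
generic point, the latter equals $\shE\cap\pi^*\shU$ for a subbundle
$\shU\subseteq V\otimes\O_{\PP^1}$. Let $k=\rk\shU$ and
$-\delta=\deg\shU\leq0$. Let $\kappa_u$ be the rank of the map from the
fibre of $\shU$ at $x_u$ to $V/V_u$. Because $w_u\leq d$, the degree of
$\shE\cap\pi^*\shU$ is $-d\delta-\sum_uw_u\kappa_u$.

For each $i$ the control and the base are complementary, by Lemma
\ref{program}. So the sections of $V\otimes\O_{\PP^1}$ whose value at
$x_u$ lies in $V_u$ for all $u$ in block $i$ form a bundle isomorphic to
$\O_{\PP^1}(-M)^{3r}$. Its intersection with $\shU$ has degree
$-\delta-\sum\kappa_u$, the sum being taken over block $i$. This sum is
therefore at least $kM-\delta$. Using \eqref{weights} we get
$$-d\delta-\sum_uw_u\kappa_u\leq-km_0-\delta\Big(d-\sum_iw_i\Big)\leq-km_0.$$
Thus $\shE$ is semistable.

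(ii) Apply $\Phi^{s*}$. By \eqref{pullback} the subspaces are twisted by
$[Q]$ and the weights are multiplied by $Q$. Block $1$ now has weight
$mQ^N=md+m$, and block $i>1$ has weight $w_{i-1}\leq d$. Apply Lemma
\ref{step} to block $1$. By the definition of $\lambda_1(u)$, the change
of the subspaces is exactly the execution of instruction $1$. The new
weights are $(w_N,w_1,\ldots,w_{N-1})$, so that now block $2$ has the
largest weight.

We repeat this $N$ times. The instructions are executed in their order,
which is possible by Lemma \ref{program}, and the weights return to $w$.
Instructions commute with the twist $[Q]$, since their data are defined
over $\FF_0$. So we end with the state of $\alpha(Z)^{[p^{e_0}]}$. This
gives the isomorphism up to a twist by some $\O_C(k)$, and $k=0$ because
both sides have degree $0$.

(iii) The polynomials of the system have coefficients in $\FF_p$. So they
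commute with $[p]$, and (i) and (ii) apply inductively for $j\leq j(Z)$.
Frobenius pull-backs of an unstable bundle are unstable.
\qed

\section{Tight closure and Frobenius closure}\label{secideals}

We attach two cohomology classes to $\shS(Z)$. Let $e_1$ be the first
basis vector of $W$, and put $v_2=(e_1,0,0)$ and $v_3=(0,e_1,0)$. For
$\kappa\in\{2,3\}$ consider the following subspaces of
$\widetilde V=V\oplus K$:
$$\widetilde V_u=\begin{cases}
V_u&u\in A_i,\\
V_u+K(0,1)&u\in B_i,\ i\neq\kappa,\\
V_u+K(v_\kappa,1)&u\in B_\kappa.
\end{cases}$$
Let $\nu=\prod_i\prod_{u\in A_i}y_u^{w_u}$, a form of degree $m_0$. The
last coordinate gives an exact sequence
$$0\longrightarrow\shE(V_\bullet,w)\longrightarrow
\shE(\widetilde V_\bullet,w)\longrightarrow\nu\,\O_C(-m_0)\longrightarrow0,$$
and hence a class $c_\kappa(Z)\in H^1(C,\shS(Z))$.

Let $z$ be a form and $q=p^e$. Then $z\,\Phi^{e*}c_\kappa(Z)=0$ if and only
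if $z\nu^q$ lifts in the pull-back of this sequence. Explicitly, this
means that there is $t\in V\otimes R$ of degree $\deg z+qm_0$ with
\begin{equation}\label{lift}
t\equiv\begin{cases}z\nu^qv_\kappa&u\in B_\kappa\\0&u\notin B_\kappa\end{cases}
\qquad\text{modulo }\ V_u^{[q]}\otimes R+y_u^{qw_u}V\otimes R
\end{equation}
for all $u$.

\begin{lemma}\label{classes}
\begin{enumerate}
\item The isomorphism of Theorem \ref{universal}(ii) takes
$\Phi^{e_0*}c_\kappa(Z)$ to $c_\kappa(\alpha(Z)^{[p^{e_0}]})$.
\item We always have $c_3(Z)\neq0$.
\item If the first row of $h(Z)$ is zero, then for every form $z\neq0$ we
have $z\,\Phi^{e*}c_2(Z)\neq0$ for $e\gg0$.
\item If the first column of $h(Z)$ is zero, then $\Phi^{e*}c_3(Z)=0$ for
$e\gg0$.
\end{enumerate}
\end{lemma}
\proof
(i) Carry out the proof of Theorem \ref{universal}(ii) in $\widetilde V$.
Complementary pairs stay complementary. The subspaces at the points of
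the sets $B_i$ never move, because $\lambda_k=1$ there for all $k$. The
other subspaces lie in $V$ and move as before. The map $\sigma$ of Lemma
\ref{step} restricts to the old one on $V$, and it multiplies the last
coordinate by $P_i^m$. This is exactly the factor by which $\nu$ changes
when the weights on $A_i$ drop by $md$. So each step is an isomorphism of
extensions.

(ii) Suppose that $t$ solves \eqref{lift} for $z=1$ and $q=1$. The ring
$R$ is graded by the exponents of the $y_u$ modulo $d$, and the conditions
respect this grading. So we may assume that $t$ has the same multidegree
as $\nu$. Then $t=\nu t_0$ with $t_0\in V$, since all $w_u<d$. The
conditions at $B_3$ and $B_4$ say that $t_0-v_3$ and $t_0$ both lie in
$W\oplus0\oplus W$. This is impossible.

(iii) Let $\ell$ be the first coordinate function on $V$. It vanishes on
$\Gamma(h(Z))$ and on $0\oplus W\oplus W$, and $\ell(v_2)=1$. If $t$ solves
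\eqref{lift}, then $\ell(t)$ is divisible by $y_u^{qw_1}$ for all $2M$
indices $u$ of block $1$. By \eqref{weights} we have
$2Mw_1q>\deg z+qm_0$ for large $q$, so $\ell(t)=0$. The condition at
$u\in B_2$ then says that $y_u^{qw_2}$ divides $z\nu^q$, and hence $z$.
This is impossible for large $q$.

(iv) Here $v_3$ lies in the control and in the base of instruction $1$.
Let $G$ be the product of the $y_u^{w_u}$ over $B_3$, and let $G'$ be the
product over the remaining indices outside block $1$. These two forms are
parameters, and $\deg G+\deg G'<m_0$ by \eqref{weights}. The ring
$R/(G^q,G'^q)$ vanishes in degrees above $a+q(\deg G+\deg G')$. So for
large $q$ there is a form $\varphi$ with $\varphi\equiv\nu^q$ modulo $G^q$
and $\varphi\equiv0$ modulo $G'^q$. Then $t=\varphi v_3$ solves
\eqref{lift} for $z=1$.
\qed

\begin{theorem}\label{ideals}
Let $Z\in\Mat_r(K)^l$ be admissible, with stopping time $j$. If
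$j<\infty$, assume that the first row and the first column of $h(Z_j)$ are
zero. Then there are forms $f,f'\in R$ and an $R_+$-primary ideal $I$,
generated by $3r(MN+1)+2$ forms, with the following properties.
\begin{enumerate}
\item We have $f\in I^*$ if and only if $j=\infty$. In any case
$zf^{p^e}\in I^{[p^e]}$ for all $z\in\tau$ and all $e\leq e_0(j-1)$.
\item We have $f'\in I^F$ if and only if $j<\infty$. In any case
$f'^{p^e}\notin I^{[p^e]}$ for all $e\leq e_0j$.
\end{enumerate}
All these forms have degree $O(r)$. For $K=\FF$ they can be computed from
$Z$ in polynomial time.
\end{theorem}
\proof
Choose bases and identify $\bigoplus_u(V/V_u)\otimes R$ with $R^b$, where
$b=3rMN$. Let $J\subseteq R^b$ be the submodule generated by the image of
$V$ and by the subspaces $y_u^{w_u}(V/V_u)$. It has $3r+b$ homogeneous
generators. Let $\xi_\kappa\in R^b$ have the component $\nu v_\kappa$ at
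$u\in B_\kappa$ and $0$ elsewhere. Then \eqref{lift} is solvable if and
only if $z\xi_\kappa^{[q]}\in J^{[q]}$.

To pass to an ideal, take two of the variables, say $y_1$ and $y_2$, put
$D=m_0+1$ and define
$$\psi\colon R^b\to R,\qquad
\psi(t_1,\ldots,t_b)=\sum_{i=1}^by_1^{(i-1)D}y_2^{(b-i)D}t_i.$$
The map $\psi^{[q]}$ is injective in degrees less than $qD$. Indeed, if
$t$ lies in its kernel, then $y_1^{qD}$ divides $t_1$, because $y_1,y_2$ is
a regular sequence. So $t_1=0$, and we cancel $y_1^{qD}$ and continue.
Put $f=\psi(\xi_2)$ and $f'=\psi(\xi_3)$. These forms have degree
$L=m_0+(b-1)D$. Put
$$I=\psi(J)+(y_1^{L+1},y_2^{L+1}).$$
If $z\,\Phi^{e*}c_\kappa(Z)=0$, then $z\psi(\xi_\kappa)^q\in I^{[q]}$. The
converse holds when $\deg z<q$. For then the last two generators of
$I^{[q]}$ have too large a degree to contribute, and $z\xi_\kappa^{[q]}$
has degree less than $qD$.

Statement (ii) now follows from parts (i), (ii) and (iv) of Lemma
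\ref{classes}. If $j<\infty$, then parts (i) and (iii) show that
$f\notin I^*$. For $e\leq e_0(j-1)$ the bundle $\Phi^{e*}\shS(Z)$ is
semistable of degree $0$, by Theorem \ref{universal}. Its twists by
$\O_C(k)$ with $k>a$ have no first cohomology. Hence
$zf^{p^e}\in I^{[p^e]}$ for all $z\in R_{>a}$, and in particular
$f\in I^*$ if $j=\infty$.

It remains to recall why $\tau\subseteq R_{>a}$. Let $k>a$ and
$\mathfrak q=(y_1^k,y_2^k)$. The ring $R/\mathfrak q^{[q]}$ is Gorenstein
with socle in degree $2kq+a$. So $R_{\geq2k}\subseteq\mathfrak q^*$, and
$\tau\subseteq\mathfrak q:R_{\geq2k}=R_{>a}$.
\qed

\section{Lower bounds and complexity over a finite field}

We now choose one particular system. A tape of length about $r^2$ fits
into an $r\times r$ matrix, and this is the source of the exponent $n^2$.

\begin{lemma}\label{machine}
There is a system with the following property. To a quantified Boolean
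formula $\phi$ and any integer $r$ which exceeds a constant multiple of
$\sqrt{|\phi|}$, one can attach, in time polynomial in $r$, an admissible
$Z\in\Mat_r(\FF_p)^l$. Its stopping time $j$ is finite if and only if
$\phi$ is true. In that case $j\geq2^{r(r-1)/2}$, and the first row and
the first column of $h(Z_j)$ are zero.
\end{lemma}
\proof
Quantified Boolean formulas can be evaluated in linear space. So there is
a deterministic Turing machine on a cyclic tape of length $L=r(r-1)$,
with the cell $0$ marked, which does the following. It first runs a binary
counter on a separate track, for at least $2^{L/2}$ steps. It then
evaluates $\phi$, and it halts on cell $0$ in an accepting or a rejecting
state.

We make the computation reversible as in \cite{LMT}. Join each
configuration which is not halting to its successor. The component of the
initial configuration is a tree, and the final configuration is its only
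halting configuration. An edge at a given configuration is named by a
label from a fixed finite ordered set: it is either the outgoing edge, or
the incoming edge belonging to a given transition. Consider pairs
consisting of a configuration and an edge at it. Let $\rho$ be the
permutation which crosses the edge and then passes to the next edge at the
new configuration, in cyclic order. On a tree, $\rho$ runs through all
these pairs. So the orbit of the initial configuration with its outgoing
edge reaches an accepting configuration if and only if $\phi$ is true, and
it needs at least $2^{L/2}$ steps to do so. We regard the label as part of
the internal state. Then $\rho$ and $\rho^{-1}$ are \emph{local rules}:
they read and rewrite only the internal state and the cells within a fixed
distance of the head, and they move the head by a bounded amount.

It remains to express local rules by non-commutative polynomials. Number
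rows and columns from $0$. For $x\in\ZZ/L$ let $E_x$ be the matrix unit in
row $x\bmod r$ and column $x\bmod(r-1)$. These matrices are distinct, and
$E_{x+1}=\Pi E_x\Pi'$ for two permutation matrices $\Pi,\Pi'$. For each
tape symbol $t$ let $T_t$ be the sum of the $E_x$ over the cells
containing $t$. For each internal state $\eta$ let $H_\eta$ be $E_x$ if
the machine is in state $\eta$ with its head at $x$, and $0$ otherwise.
Let $Z$ consist of $\Pi$, $\Pi'$, all $T_t$, all $H_\eta$, and the
transposes of all these matrices.

The product $E_xT_t^{\mathsf T}E_x$ is $E_x$ if cell $x$ contains $t$, and
$0$ otherwise. Combining such tests with shifts, we obtain for each
internal state and each content of the cells near the head a monomial in
$Z$. Its value is $E_x$ if this is the current situation and the head is
at $x$, and $0$ otherwise. After one application of a local rule, each new
$H_\eta$ is a sum of shifts of these monomials, and each new $T_t$ differs
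from the old one by a signed sum of such shifts. The transposes are given
by the transposed formulas. None of these formulas depends on $r$. Let
$\alpha$ and $\beta$ be the formulas for $\rho$ and $\rho^{-1}$, and let
$h=1-\sum H_\eta$, summed over the accepting states. On the orbit, $h$
takes the value $1-E_0$ at the accepting configuration and $1$ elsewhere.
\qed

\begin{theorem}\label{main}
For every prime $p$ there is a two-dimensional normal standard-graded
complete intersection domain $R$, over a finite field of characteristic
$p$, with the following properties.
\begin{enumerate}
\item There are constants $c_1,c_2>0$ such that for all large $n$
$$2^{c_1n^2}\leq b^F(n)\leq2^{c_2n^2},\qquad
2^{c_1n^2}\leq b^*(n)\leq2^{c_2n^2}.$$
\item For homogeneous $R_+$-primary ideals $I$ and forms $f$, the problems
$f\in I^*$ and $f\in I^F$ are $\PSPACE$-complete.
\item Strong semistability of bundles on $C=\Proj R$ is
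$\PSPACE$-complete. For all large $r$ there is a bundle of rank $3r$ on $C$
which is not strongly semistable, although its first $2^{r(r-1)/2}-1$
Frobenius pull-backs are semistable.
\end{enumerate}
\end{theorem}
\proof
Let $R$ be the ring attached to the system of Lemma \ref{machine}. The
upper bounds are Theorem \ref{upper} and Corollary \ref{inpspace}.

Fix a true formula. For large $n$ let $r$ be the largest integer with
$3r(MN+1)+2\leq n$, and let $j\geq2^{r(r-1)/2}$ be the stopping time from
Lemma \ref{machine}. Theorem \ref{ideals} gives $b^F(n)>e_0j$ and
$b^*(n)>e_0(j-1)$. This proves (i). The same $Z$ gives the last assertion
of (iii), by Theorem \ref{universal}.

Now let $\phi$ vary. By Theorems \ref{universal} and \ref{ideals}, the
truth of $\phi$ is equivalent to each of the statements $f'\in I^F$,
$f\notin I^*$, and ``$\shS(Z)$ is not strongly semistable''. The data are
computable from $\phi$ in polynomial time; note that $\shS(Z)$ is a twist
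of the kernel of the matrix of generators of the module $J$. The truth of
quantified Boolean formulas is $\PSPACE$-complete \cite{SM}, and $\PSPACE$
is closed under complements.
\qed

\begin{remark}
The curve $C$ has very large genus, but strong semistability is already
$\PSPACE$-complete in genus two. Suppose that a curve $C'$ has a finite
\'etale cover $C''$ which maps onto $C$. Pull a bundle of degree $0$ back
to $C''$ and push it forward to $C'$. Both operations preserve and reflect
strong semistability, and the rank is multiplied by a constant. For
$p\geq5$, Bogomolov and Tschinkel \cite{BT} proved that every
hyperelliptic curve of genus at least two over $\overline{\FF}_p$ has an
\'etale cover which maps onto any prescribed curve. So strong
semistability is $\PSPACE$-complete on every such curve, after a finite
extension of the ground field.
\end{remark}

\section{Test exponents over infinite fields}

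For $r=1$ the variables commute, and the condition on the first row and
column in Theorem \ref{ideals} is automatic. We obtain the following form
of our main construction.

\begin{theorem}\label{commutative}
Let $Y$ be an affine variety over a field $K_0$ of characteristic $p$, with
an automorphism $\alpha$ and a regular function $h$. There is a ring $R$
over a finite field $\FF$, of the kind considered above, with the following
property. For every field $K$ containing $K_0$ and $\FF$ and every
$y\in Y(K)$ there are a bundle $\shS$ of rank three on $\Proj(R\otimes K)$,
an ideal $I\subseteq R\otimes K$ and forms $f,f'$ for which the following
are equivalent:
\begin{enumerate}
\item $h(\alpha^j(y))\neq0$ for all $j\geq0$;
\item $\shS$ is strongly semistable;
\item $f\in I^*$;
\item $f'\notin I^F$.
\end{enumerate}
The number and the degrees of the generators of $I$ do not depend on $y$.
\end{theorem}
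\proof
Embed $Y$ in an affine space and represent $\alpha$, $\alpha^{-1}$ and $h$
by polynomials. Regard their coefficients as further variables which are
left fixed. This gives a system for which $y$, together with the values of
the coefficients, is admissible. Apply Theorems \ref{universal} and
\ref{ideals}.
\qed

\begin{corollary}\label{infinite}
For every prime $p$ there are a two-dimensional normal standard-graded
complete intersection domain over $\overline{\FF}_p$ and an integer $n$
such that $b^F(n)=b^*(n)=\infty$.
\end{corollary}
\proof
Take $\alpha(t,x)=(t,tx)$ on $\mathbb G_m^2$, $h=x-1$ and $y=(t,t)$. If
$t\in\overline{\FF}_p^\times$ has order $k$, then the stopping time is
$k-1$. These numbers are finite and unbounded. Apply Theorem \ref{ideals}.
\qed

\medskip
In this example the bundle is strongly semistable exactly when $t$ is
transcendental over $\FF_p$. So the behaviour of Monsky's quartics
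\cite{Mo,BM} occurs in every characteristic, and on a constant curve.

The Skolem problem asks for an algorithm which decides whether an integer
linear recurrence sequence has a zero term. We know of no solution, even
for sequences of the form $u_j=(T^jv)_1$ with $T\in\GL_k(\ZZ)$ and
$v\in\ZZ^k$; see \cite{Li} for small orders. Recurrences can be encoded in
orbits on tori, as in \cite{CGSZ}.

\begin{corollary}\label{skolem}
Fix $p$. Suppose that there is an algorithm which decides membership in
tight closure, or in Frobenius closure, for homogeneous ideals in
two-dimensional normal standard-graded domains over the fields $\FF(t)$,
with $\FF$ finite of characteristic $p$. Then the Skolem problem for
matrices in $\GL_k(\ZZ)$ is decidable. The same conclusion follows from an
algorithm for strong semistability of bundles of rank three on curves over
these fields.
\end{corollary}
\proof
Let $\alpha$ be the monomial automorphism of $\mathbb G_m^k$ given by $T$.
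Put $y=(t^{v_1},\ldots,t^{v_k})$ and $h=x_1-1$. Then
$h(\alpha^j(y))=t^{u_j}-1$, which vanishes exactly when $u_j=0$. All the
constructions leading to Theorem \ref{commutative} are effective; the data
of Lemma \ref{points} are found by a finite search.
\qed

\end{document}
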